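\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\pp}{\mathfrak p}
\newcommand{\MM}{\mathscr M}
\newcommand{\Yo}{\mathring Y}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\title{A short proof of the $L^p$-$L^q$ maximal regularity\\ for the Beris-Edwards model in the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Barbera and Murata on the maximal $L^p$-$L^q$ regularity of the linearized Beris-Edwards system in the half-space, for all the exponents and data in their statement. One whole-space formula turns solutions of two uncoupled heat equations into solutions of the coupled system. The boundary conditions are then met by inverting a matrix symbol. This matrix is never evaluated: it is an integral of whole-space symbols, and it is injective by the energy identity. The main outside tool is Lizorkin's theorem on scalar Fourier multipliers.
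\end{abstract}

\section{Introduction}

The subject of this paper is the linear system
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
(\partial_t-\Delta)u+\nabla\pp+\beta\Div(\Delta-a)Q=f & \text{in } \R_+\times\R^N_+\\
(\partial_t-\Delta+a)Q-\beta D(u)=G & \text{in } \R_+\times\R^N_+\\
\dv u=0 & \text{in } \R_+\times\R^N_+\\
u=h,\quad \partial_NQ=H & \text{on } \R_+\times\R^N_0\\
u(0)=u_0,\quad Q(0)=Q_0 & \text{in } \R^N_+,
\end{array}\right.
\end{equation}
where $\R^N_+=\{x_N>0\}$, $\R^N_0=\{x_N=0\}$ and
$$ D(u)=\tfrac12\left(\nabla u+\nabla^Tu\right),\qquad (\Div A)_k=\sum_{j=1}^N\partial_jA_{kj}. $$
It arises by linearizing the model of Beris and Edwards \cite{BE} for nematic liquid crystals at the rest state. The unknowns are the velocity $u$, the pressure $\pp$ and the order tensor $Q$, which takes values in the space $S_0(N,\R)$ of symmetric traceless matrices. For $\beta=0$ the system splits into a Stokes problem and a heat problem. For $\beta\neq0$ the coupling is of top order.

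In the case $\beta=0$, Paicu and Zarnescu \cite{PZ} constructed global weak solutions of the nonlinear model in the whole space. For general $\beta$, bounded domains were treated by Abels, Dolzmann and Liu \cite{ADL} and by Hieber, Hussein and Wrona \cite{HHW}; the latter authors deduced $L^p$-$L^2$ maximal regularity from a bound on the numerical range. The $L^p$-$L^q$ theory in $\R^N$ is due to Schonbek and Shibata \cite{SS} for a simplified model and to Murata and Shibata \cite{MS} for the full one.

For the half-space, the $L^p$-$L^q$ maximal regularity is the main result of Barbera and Murata \cite[Theorem 1.2.2]{BM}. They solve the resolvent problem explicitly in terms of four characteristic roots, with a separate formula where two roots coincide. They bound two factors of the Lopatinskii determinant from below by asymptotic expansions and check $\mathcal R$-boundedness term by term. An operator-valued multiplier theorem and an analytic semigroup complete the proof. The same formulas are used in \cite{BM25} for small resolvent parameters; see \cite{BMS,BGMS} for later work on the nonlinear problem. We know of no other proof of the theorem.

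Here we prove it without characteristic roots of the coupled system, $\mathcal R$-boundedness or semigroups, and without assuming any result on \eqref{sys} or on the Stokes system. There are two main steps. First, formula \eqref{formula} below produces a solution of the coupled equations with $u_N=0$ on $\R^N_0$ from any two solutions of the heat equation, the first having zero normal trace. Second, the boundary values of these heat solutions are chosen by inverting a matrix symbol $M$. The bounds for $M$ and its derivatives are inherited from whole-space symbols, and the bound for $M^{-1}$ follows from injectivity and compactness.

Several of the ideas are borrowed. Reflecting the tangential and normal components with opposite parities is classical for the Stokes system (see \cite{FS}, or \cite{Li} for a recent use), and it also appears in \cite{BM}. Writing a boundary symbol as an integral over the normal frequency belongs to the method of layer potentials \cite{Se}. An energy argument is used to verify the Lopatinskii condition in \cite{BM}, there together with compactness, and for the Ericksen-Leslie system in \cite{HP}. The cancellation we use is the one behind the energy law of the model \cite{PZ,HHW}. Uniqueness is obtained by duality, as is done for the resolvent problem in \cite{BM}. Our contribution is formula \eqref{formula} and the resulting description of $M$, which make the explicit computations unnecessary.

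\subsection{Notations}

We write $x=(x',x_N)$, $v=(v',v_N)$ and $\nabla'=(\partial_1,\dots,\partial_{N-1})$. The constants in $\lesssim$ and $\simeq$ depend only on $a,\beta,p,q,N$, and never on $\gamma$.

Let $p,q\in(1,\infty)$, $\gamma\ge0$ and $\Omega\in\{\R^N_+,\R^N\}$. The spaces $X_\gamma(\Omega)$ and $Y_\gamma(\Omega)$ are defined by the norms
$$ \|v\|_{X_\gamma}=\|e^{-\gamma t}v\|_{L^p(\R_+;L^q(\Omega))},\qquad \|v\|_{Y_\gamma}=\|\partial_tv\|_{X_\gamma}+\sum_{k=0}^2\|\nabla^kv\|_{X_\gamma}. $$
The spaces $X^1_\gamma$ and $Y^1_\gamma$ consist of the $v$ such that $v$ and $\nabla v$ lie in $X_\gamma$ and $Y_\gamma$ respectively. A ring, as in $\Yo_\gamma$, denotes the subspace where $v(0)=0$. If $\Omega$ is omitted, it is $\R^N_+$. From $v(t)=v(0)+\int_0^t\partial_sv\,ds$ and Young's inequality we have, for $\gamma>0$,
\begin{equation}\label{young}
\gamma\|v\|_{X_\gamma}\le\|\partial_tv\|_{X_\gamma}+\gamma^{1-1/p}\|v(0)\|_{L^q}.
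\end{equation}
On $\R^N_+$ we set $B^{k+2-2/p}_{q,p}=(W^{k,q},W^{k+2,q})_{1-1/p,p}$ for $k=0,1$, and
$$ \widehat H^1_q=\{\varphi\in L^q_{loc}\mid\nabla\varphi\in L^q\},\qquad J_q=\{v\in L^q\mid\langle v,\nabla\varphi\rangle=0\ \ \forall\varphi\in\widehat H^1_{q'}\}. $$
The Bessel potential spaces are denoted by $H^s_p$. For a vector field $v$ on $\R^N_+$, we denote by $v^*$ the extension to $\R^N$ in which $v'$ is even and $v_N$ is odd in $x_N$. We use the following standard facts \cite{Am,Tr}.
\begin{enumerate}
\item[(F1)] $Y_0\hookrightarrow C([0,\infty);B^{2-2/p}_{q,p})$. The map $v\mapsto v(0)$ has a bounded right inverse from $B^{2-2/p}_{q,p}$ to $Y_0$, and one from $B^{3-2/p}_{q,p}$ to $Y_0^1$.
\item[(F2)] If $s>1/q$, then $B^s_{q,p}(\R^N_+)$ embeds into the space of bounded continuous functions of $x_N\ge0$ with values in $L^q(\R^{N-1})$.
\item[(F3)] The multiplier $\PP=I-\xi\otimes\xi/|\xi|^2$ projects $L^q(\R^N)$ onto the divergence-free fields, along the gradients. By reflection, $v\in J_q$ if and only if $\PP v^*=v^*$.
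\end{enumerate}

\subsection{Main result}

Throughout, $f,h,u_0$ are vector fields and $G,H,Q_0$ take values in $S_0(N,\R)$.

\begin{thm}\label{t.main}
Let $N\ge2$, $a,\beta\in\R$ and $p,q\in(1,\infty)$ with $\frac2p+\frac1q<2$. There are $\gamma_0\ge1$ and $C>0$, depending only on $a,\beta,p,q,N$, with the following property. Let $\gamma\ge\gamma_0$ and
$$ f\in X_\gamma,\quad G\in X^1_\gamma,\quad h,H\in Y_\gamma,\quad u_0\in B^{2-2/p}_{q,p}\cap J_q,\quad Q_0\in B^{3-2/p}_{q,p}, $$
and assume that
$$ h_N=0,\qquad u_0=h(0),\qquad \partial_NQ_0=H(0)\qquad\text{on }\R^N_0. $$
Then \eqref{sys} has a solution with $u\in Y_\gamma$, $Q\in Y^1_\gamma$, $\nabla\pp\in X_\gamma$ and $\pp(t)\in\widehat H^1_q$ for a.e.\ $t$. It is unique up to adding a function of $t$ to $\pp$, and
\begin{equation}\label{est}
\|u\|_{Y_\gamma}+\|Q\|_{Y^1_\gamma}+\|\nabla\pp\|_{X_\gamma}\le C\mathcal D,
\end{equation}
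where
$$ \mathcal D=\|f\|_{X_\gamma}+\|G\|_{X^1_\gamma}+\|(h,H)\|_{Y_\gamma}+\|u_0\|_{B^{2-2/p}_{q,p}}+\|Q_0\|_{B^{3-2/p}_{q,p}}. $$
Moreover,
\begin{multline}\label{est2}
\sum_{l=0}^2\Big(\|e^{-\gamma t}u\|_{H^{l/2}_p(\R_+;W^{2-l,q})}+\|e^{-\gamma t}Q\|_{H^{l/2}_p(\R_+;W^{3-l,q})}\Big)\\
\le C\mathcal D+C\gamma^{1-1/p}\big(\|u_0\|_{L^q}+\|Q_0\|_{W^{1,q}}\big).
\end{multline}
\end{thm}

\begin{rem}
In \cite[Theorem 1.2.2]{BM} it is assumed that $a>0$ and that $e^{-\gamma t}(h,H)$ lies in $\bigcap_{l=0}^2H^{l/2}_p(\R_+;W^{2-l,q})$, which is the space $Y_0$. Since $\|h\|_{Y_\gamma}\le(1+\gamma)\|e^{-\gamma t}h\|_{Y_0}$, Theorem \ref{t.main} gives that statement for every $\gamma\ge\gamma_0$, with a constant $O(\gamma)$ in the norms used there.

The constant in \cite{BM} is written without $\gamma$, but some dependence is unavoidable when the weight stands inside the time derivative. Indeed, let all data vanish except $u_0\ne0$, and put $w=e^{-\gamma t}u$. Then $\|u_0\|_{L^q}^p\le p\|w\|_{X_0}^{p-1}\|\partial_tw\|_{X_0}$, and $\|w\|_{X_0}\to0$ as $\gamma\to\infty$, so $\|\partial_tw\|_{X_0}\to\infty$. In \eqref{est} the weight stands outside, and the constant is uniform.
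\end{rem}

In Section 2 we introduce the solution formula and invert the boundary matrix. In Section 3 we solve \eqref{sys} with zero initial data and treat the compatibility conditions. Section 4 completes the proof of Theorem \ref{t.main}. The sectorial resolvent estimate and the nonlinear application in \cite{BM} are not considered here.

\section{Solution formula and the Fourier system}

In this section $a=0$, $\gamma\ge1$, and functions may be complex-valued.

\subsection{Fourier multipliers}

\begin{thm}[Lizorkin \cite{Liz}]\label{t.liz}
Let $p,q\in(1,\infty)$, and let $m$ be smooth on $(\R\setminus\{0\})^{1+N}$ with $|\eta^\alpha\partial^\alpha m(\eta)|\le A$ for all $\alpha\in\{0,1\}^{1+N}$. Then $m$ is a Fourier multiplier on $L^p(\R;L^q(\R^N))$, of norm at most $C(p,q,N)A$.
\end{thm}

We extend functions by zero to $t<0$. We take the Fourier transform in $x$ and the Laplace transform in $t$, on the line $\lambda=\gamma+i\tau$. A symbol and its operator are denoted by the same letter. We put
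$$ \mathcal E^\alpha=(\lambda\partial_\lambda)^{\alpha_0}(\xi_1\partial_{\xi_1})^{\alpha_1}\cdots(\xi_N\partial_{\xi_N})^{\alpha_N},\qquad\alpha\in\mathbb N_0^{1+N}. $$

\begin{defn}
A smooth function $m(\lambda,\xi)$ on $\{\re\lambda>0\}\times(\R\setminus\{0\})^N$ belongs to $\MM$ if it is holomorphic in $\lambda$ and each $\mathcal E^\alpha m$ is bounded for $\re\lambda\ge1$.
\end{defn}

By the Leibniz rule, $\MM$ is an algebra, and $1/m\in\MM$ whenever $m\in\MM$ and $\inf|m|>0$.

\begin{lem}\label{l.mult}
Every $m\in\MM$ is bounded on $X_\gamma(\R^N)$ and on $\Yo_\gamma(\R^N)$, uniformly in $\gamma\ge1$. If $m$ does not depend on $\xi_N$, the same holds on $\R^N_+$.
\end{lem}
\begin{proof}
Since $\tau\partial_\tau=(i\tau/\lambda)\lambda\partial_\lambda$, Theorem \ref{t.liz} applies to $m(\gamma+i\tau,\xi)$ uniformly in $\gamma$. The operator preserves vanishing for $t<0$: this holds for test functions by the Paley-Wiener theorem, and in general by density. It commutes with derivatives, and it acts for each $x_N$ separately if $m$ does not depend on $\xi_N$.
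\end{proof}

For $\re\lambda\ge0$ we define
$$ \mu=\lambda+|\xi|^2,\qquad\omega=\sqrt{\lambda+|\xi'|^2},\qquad\sigma=\mu+\frac{\beta^2|\xi|^4}{2\mu}, $$
using the principal square root. Thus $\mu=\omega^2+\xi_N^2$ is the symbol of $\partial_t-\Delta$, and $\mu\sigma$ is the characteristic polynomial of \cite{MS} for $a=0$. Homogeneity always refers to the scaling $(\lambda,\xi)\mapsto(r^2\lambda,r\xi)$. A \emph{monomial} is a product of integer powers of $\lambda,\xi_1,\dots,\xi_N,|\xi|^2,\mu,\omega,\sigma$.

\begin{lem}\label{l.mon}
For $\re\lambda\ge0$ we have $|\sigma|\simeq|\mu|\simeq|\lambda|+|\xi|^2$ and $|\omega|^2\simeq|\lambda|+|\xi'|^2$. Every monomial $m$ satisfies $|\mathcal E^\alpha m|\le C_{m,\alpha}|m|$. In particular, $m\in\MM$ if it is bounded for $\re\lambda\ge1$.
\end{lem}
\begin{proof}
We have $\re\sigma\ge|\xi|^2$ and $\sigma(\lambda,0)=\lambda$. Hence $\sigma$, like $\mu$, is homogeneous, and it is smooth and nonzero on the compact set $\{\re\lambda\ge0,\ |\lambda|+|\xi|^2=1\}$. The same is true of $\omega$ in the variables $(\lambda,\xi')$ and of $|\xi|^2$ in the variable $\xi$. This gives the two-sided bounds. Since $\mathcal E^\alpha$ preserves homogeneity, it also gives $|\mathcal E^\alpha m|\le C|m|$ for these four functions. That inequality is trivial for $\lambda$ and $\xi_j$, and it passes to products and reciprocals.
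\end{proof}

In particular, $\mu/\sigma$, $1/\omega$, $\xi'/\omega$ and $\PP$ have entries in $\MM$, and
\begin{equation}\label{heat}
\mu^{-1},\ \sigma^{-1}\colon X_\gamma(\R^N)\to\Yo_\gamma(\R^N)\quad\text{are bounded uniformly in }\gamma\ge1.
\end{equation}

\subsection{Solution formula}

\begin{lem}\label{l.refl}
Let $v\in Y_\gamma$ be a vector field with $v_N=0$ on $\R^N_0$. Then
$$ \|(v^*,\partial_tv^*,\nabla v^*,\nabla'\nabla v^*)\|_{X_\gamma(\R^N)}+\|(I-\PP)v^*\|_{Y_\gamma(\R^N)}\lesssim\|v\|_{Y_\gamma}. $$
\end{lem}
\begin{proof}
The field $v^*$ has no jump across $\R^N_0$, which gives the first bound. Its divergence is the even extension of $\dv v$, so it has no jump either, and $\nabla\dv v^*\in X_\gamma(\R^N)$. The second bound follows because $\partial_j\partial_k(I-\PP)v^*$ is the image of $\nabla\dv v^*$ under the multiplier $\xi_j\xi_k/|\xi|^2$.
\end{proof}

Let $v\in\Yo_\gamma$ be a vector field with $v_N=0$ on $\R^N_0$, and let $V\in\Yo^1_\gamma$ be symmetric and traceless. On $\R^N$ we define
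\begin{equation}\label{formula}
\begin{aligned}
K&=\beta(\Div\Delta V)^*, &\qquad u&=\sigma^{-1}\PP(\mu v^*-K),\\
W&=\beta\mu^{-1}D(u), & \nabla\pp&=(I-\PP)(\mu v^*-K),
\end{aligned}
\end{equation}
and on $\R^N_+$ we set $Q=V+W$. In $K$, the derivatives are taken in $\R^N_+$ before extending. The distribution $\mu v^*$ contains a term supported on $\R^N_0$, but it only enters through $(\mu/\sigma)\PP v^*$ and $\mu(I-\PP)v^*$. Both lie in $X_\gamma(\R^N)$ by Lemma \ref{l.refl}, and (F3) shows that the last expression in \eqref{formula} is a gradient.

\begin{prop}\label{p.formula}
On $\R^N_+$, the triple $(u,\pp,Q)$ solves the first three equations of \eqref{sys} with $a=0$, $f=(\partial_t-\Delta)v$ and $G=(\partial_t-\Delta)V$. The tensor $Q$ is symmetric and traceless, $u_N=0$ on $\R^N_0$, the initial values of $u$ and $Q$ vanish, and
$$ \|u\|_{Y_\gamma}+\|Q\|_{Y^1_\gamma}+\|\nabla\pp\|_{X_\gamma}\lesssim\|v\|_{Y_\gamma}+\|V\|_{Y^1_\gamma}. $$
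\end{prop}
\begin{proof}
By construction $\dv u=0$, so $W$ is symmetric and traceless and $\Div D(u)=\frac12\Delta u$. Hence $\beta\Div\Delta W=(\sigma-\mu)u$, and the identity $\sigma u+\nabla\pp=\mu v^*-K$ becomes
$$ \mu u+\nabla\pp+\beta\Div\Delta W+K=\mu v^*. $$
On $\R^N_+$ this is the first equation. The second one follows from $\mu W=\beta D(u)$. The operators $\mu$, $\sigma$ and $\PP$ respect the parities of $v^*$ and $K$, so $u'$ is even and $u_N$ is odd in $x_N$.

By \eqref{heat} and Lemmas \ref{l.mult} and \ref{l.refl}, the functions $u$, $\partial_tu$, $\nabla u$, $\nabla'\nabla u$ and $\nabla\pp$ are bounded in $X_\gamma(\R^N)$ by the right-hand side of the estimate, and $u(0)=0$. In particular the odd function $u_N$ has zero trace. By \eqref{heat} again, $W$ and $\nabla'W$ are bounded in $\Yo_\gamma(\R^N)$, and $\partial_t\nabla W=\beta\mu^{-1}\nabla D(\partial_tu)$ is bounded in $X_\gamma(\R^N)$.

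Only $\partial_N^2u$ and $\partial_N^3W$ remain. Using $\Delta W=\partial_tW-\beta D(u)$, we have on $\R^N_+$
\begin{equation}\label{normal}
\begin{aligned}
\left(1+\tfrac{\beta^2}2\right)\Delta u&=\partial_tu+\nabla\pp+\beta\Div\partial_tW+K-f,\\
\Delta\partial_NW&=\partial_t\partial_NW-\beta\partial_ND(u).
\end{aligned}
\end{equation}
The first identity bounds $\partial_N^2u$ in $X_\gamma$, and the second then bounds $\partial_N^3W$.
\end{proof}

\subsection{The boundary matrix}

Fix $(\lambda,\xi')\ne(0,0)$ with $\re\lambda\ge0$, so that $\re\omega>0$. In this subsection $\partial_t$ stands for $\lambda$ and $\nabla'$ for $i\xi'$. All functions depend on $x_N$ alone, and a hat denotes the Fourier transform in $x_N$. For $z=(g,\Gamma)$ in $Z=\mathbb C^{N-1}\times S_0(N,\mathbb C)$, we apply \eqref{formula} to the following solutions of the homogeneous heat equation:
\begin{equation}\label{profiles}
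v=(g,0)e^{-\omega x_N},\qquad V=-\omega^{-1}\Gamma e^{-\omega x_N}.
\end{equation}
We define the linear map $M(\lambda,\xi')\colon Z\to Z$ by
$$ M(\lambda,\xi')z=(u',\partial_NQ)|_{x_N=0}. $$

The even and odd extensions of $e^{-\omega x_N}$ have transforms $2\omega/\mu$ and $-2i\xi_N/\mu$. Moreover, $\Div\Delta V=\lambda ye^{-\omega x_N}$ with $y=\Gamma(-i\xi'/\omega,1)^T$. Therefore
\begin{equation}\label{uhat}
\widehat K=\frac{2\beta\lambda}\mu(\omega y',-i\xi_Ny_N),\qquad
\widehat u=\frac1\sigma\PP\big(2\omega(g,0)-\widehat K\big),\qquad
\widehat W=\frac{i\beta}{2\mu}(\xi\otimes\widehat u+\widehat u\otimes\xi),
\end{equation}
and Fourier inversion gives
\begin{equation}\label{M}
Mz=(0,\Gamma)+\frac1{2\pi}\int_\R\big(\widehat u{}',\,i\xi_N\widehat W\big)\,d\xi_N.
\end{equation}

\begin{prop}\label{p.M}
The map $M(\lambda,\xi')$ is invertible, and in any fixed basis of $Z$ the entries of $M^{-1}$ belong to $\MM$.
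\end{prop}
\begin{proof}
\emph{Step 1: upper bounds.} By Lemma \ref{l.mon}, $|\lambda|^{1/2}+|\xi'|\lesssim|\omega|\lesssim|\mu|^{1/2}$ and $|\xi|\lesssim|\mu|^{1/2}$. So \eqref{uhat} shows that the entries of the integrand in \eqref{M} are linear combinations of monomials, each homogeneous of degree $-1$ and bounded by a multiple of
$$ \frac{|\omega|}{|\mu|}\simeq\frac{|\omega|}{|\omega|^2+\xi_N^2}. $$
The last function has integral $\pi$ in $\xi_N$. By Lemma \ref{l.mon}, the derivatives $\mathcal E^\alpha$ of the integrand obey the same bound. Differentiating under the integral, we find that the entries of $M$ belong to $\MM$.

Furthermore, $M$ is homogeneous of degree $0$. The integrand is continuous when $\xi_N\ne0$, so by dominated convergence $M$ is continuous on the compact set
$$ \Sigma=\{\re\lambda\ge0,\ |\lambda|+|\xi'|^2=1\}. $$
It now suffices to show that $M$ is injective at each point of $\Sigma$. Indeed, then $\inf|\det M|>0$, and Cramer's rule concludes the proof.

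\emph{Step 2: injectivity.} Let $(\lambda,\xi')\in\Sigma$ and $Mz=0$. By \eqref{uhat}, $u\in H^1(\R)$ and $K\in L^2(\R)$, and hence $W\in H^2(\R)$. Also $\nabla\pp\in L^2(\R)$, because $|(I-\PP)(g,0)|\le|g||\xi'|/|\xi|$. Here $\nabla\pp$ is just the name of the field defined in \eqref{formula}. The algebra in the proof of Proposition \ref{p.formula} is unchanged, and it gives for $x_N>0$
$$ \lambda u-\Delta u+\nabla\pp+\beta\Div\Delta Q=0,\qquad\lambda Q-\Delta Q-\beta D(u)=0. $$
By \eqref{normal}, $u\in H^2(\R_+)$ and $Q\in H^3(\R_+)$. At $x_N=0$ we have $u_N=0$ by parity, and $u'=0$, $\partial_NQ=0$ by assumption.

The fields $\nabla\pp$ and $u$ are orthogonal in $L^2(\R)$, since $\PP$ is an orthogonal projection. They have the same parities, so they are orthogonal in $L^2(\R_+)$ too. Testing the two equations in $L^2(\R_+)$ with $u$ and $-\Delta Q$ yields
\begin{align*}
\lambda\|u\|^2+\|\nabla u\|^2-\beta(\Delta Q,D(u))&=0,\\
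\lambda\|\nabla Q\|^2+\|\Delta Q\|^2+\beta(D(u),\Delta Q)&=0.
\end{align*}
The coupling terms cancel in the real part of the sum. Since $\re\lambda\ge0$, we get $\nabla u=0$. Thus $u=0$ on $\R_+$, and by parity on $\R$. It follows that $W=0$, so $\Gamma=\partial_NV|_{x_N=0}=\partial_NQ|_{x_N=0}=0$. Now \eqref{uhat} gives $\PP(\xi)(g,0)=0$ for all $\xi_N\ne0$, and letting $\xi_N\to\infty$ we obtain $g=0$.
\end{proof}

\section{$L^p$-$L^q$ maximal regularity}

\subsection{Zero initial data}

\begin{prop}\label{p.zero}
Let $a,\beta\in\R$ and $p,q\in(1,\infty)$. There is $\gamma_0\ge1$ with the following property. For $\gamma\ge\gamma_0$, $f\in X_\gamma$, $G\in X^1_\gamma$ and $h,H\in\Yo_\gamma$ with $h_N=0$ on $\R^N_0$, system \eqref{sys} with $u_0=0$, $Q_0=0$ has a solution satisfying \eqref{est}.
\end{prop}
\begin{proof}
The solution constructed below depends linearly on the data. For real data we take its real part at the end.

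\emph{Step 1: $a=0$, $f=0$, $G=0$.} By density we may assume that $\phi=(h',H)$ is smooth with compact support in $(0,\infty)\times\overline{\R^N_+}$. The functions below then also lie in the corresponding spaces with $p=q=2$, so we may compute with their transforms. Put
$$ z=M^{-1}\phi,\qquad(g,\Gamma)=z-\mu^{-1}\big((\partial_t-\Delta)z\big)^{\rm odd}\quad\text{on }\R^N_+, $$
where ``odd'' denotes the odd extension in $x_N$ of every component. By Proposition \ref{p.M}, Lemma \ref{l.mult} and \eqref{heat}, $(g,\Gamma)\in\Yo_\gamma$ with norm $\lesssim\|\phi\|_{Y_\gamma}$. This pair solves the homogeneous heat equation and equals $z$ on $\R^N_0$. Its transform in $(t,x')$ is therefore $e^{-\omega x_N}$ times that of $z|_{\R^N_0}$.

Let $v=(g,0)$ and $V=-\omega^{-1}\Gamma$. Then $\partial_NV=\Gamma$ and $\nabla'V=-(i\xi'/\omega)\Gamma$, so $V\in\Yo^1_\gamma$ with norm $\lesssim\|\phi\|_{Y_\gamma}$. Proposition \ref{p.formula} gives a solution of the homogeneous equations with $u_N=0$ on $\R^N_0$ and the required estimate. The transforms of $v$ and $V$ have the form \eqref{profiles}. So, by the definition of $M$, we have $(u',\partial_NQ)=Mz=\phi$ on $\R^N_0$.

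\emph{Step 2: $a=0$.} Let $v=\mu^{-1}f^*$ and $V=\mu^{-1}G^{\rm even}$, restricted to $\R^N_+$. The even extension preserves $W^{1,q}$, so \eqref{heat} bounds $v$ in $\Yo_\gamma$ and $V$ in $\Yo^1_\gamma$. By parity, $v_N=0$ on $\R^N_0$. Proposition \ref{p.formula} gives a solution $(u_1,\pp_1,Q_1)$ of the equations with right-hand sides $f,G$ and with $(u_1)_N=0$ on $\R^N_0$. We add to it the solution from Step 1 with boundary data $(h-u_1,H-\partial_NQ_1)\in\Yo_\gamma$.

\emph{Step 3: general $a$.} System \eqref{sys} is the system with $a=0$ and right-hand sides $f+a\beta\Div Q$ and $G-aQ$. By \eqref{young}, for $Q\in\Yo^1_\gamma$,
$$ \|a\beta\Div Q\|_{X_\gamma}+\|aQ\|_{X^1_\gamma}\lesssim\gamma^{-1}\|Q\|_{Y^1_\gamma}. $$
The constant in Step 2 does not depend on $\gamma\ge1$, so a Neumann series gives the result for large $\gamma$.
\end{proof}

\subsection{Compatibility conditions}

The next lemma is a form of a known trace result; compare \cite{Gu}. We prove it directly in order to have a constant independent of $\gamma$. Note that $\frac2p+\frac1q<2$ means $2-\frac2p>\frac1q$. So by (F1) and (F2), every $\phi\in Y_\gamma$ is a continuous function of $(t,x_N)\in[0,\infty)^2$ with values in $L^q(\R^{N-1})$.

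\begin{lem}\label{l.comp}
Let $\frac2p+\frac1q<2$, and let $\phi\in Y_\gamma$ satisfy $\phi(0)=0$ on $\R^N_0$. Then there is $\phi^\circ\in\Yo_\gamma$ with $\phi^\circ=\phi$ on $\R_+\times\R^N_0$ and $\|\phi^\circ\|_{Y_\gamma}\lesssim\|\phi\|_{Y_\gamma}$.
\end{lem}
\begin{proof}
Replacing $\phi$ by $2\phi(t,x',x_N)-\phi(t,x',2x_N)$, we may assume that $\partial_N\phi=0$ on $\R^N_0$. Take a smooth $\chi$ with $\chi=1$ near $0$ and $\chi=0$ on $[1,\infty)$, and set $\phi^\circ=\chi(x_N/\sqrt t)\phi$. It has the right boundary values, and $\phi^\circ(t)\to0$ in $L^q$ as $t\to0$.

Let $\|\cdot\|_t$ be the $L^q$ norm on the strip $\{0<x_N<\sqrt t\}$. The terms in which derivatives fall on the cutoff are bounded by multiples of $\|\phi\|_t+t^{-1}\|\phi\|_t+t^{-1/2}\|\nabla\phi\|_t$. By scaling from the unit strip, $t^{-1/2}\|\nabla\phi\|_t\lesssim t^{-1}\|\phi\|_t+\|\nabla^2\phi\|_t$. So we only have to estimate $t^{-1}\|\phi(t)\|_t$.

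Put $\kappa=\frac1{2q}$ and $k(t)=\|\partial_t\phi(t)\|_{L^q}+\|\partial_N^2\phi(t)\|_{L^q}$. On $S=\R^{N-1}\times(0,1)$, consider $\psi(t,x',s)=\phi(t,x',s\sqrt t)$. By the continuity noted above, $\psi(t)\to0$ in $L^q(S)$ as $t\to0$. Since $\partial_N\phi$ has zero trace, $\|\partial_N\phi\|_t\le\sqrt t\,\|\partial_N^2\phi\|_t$. The chain rule then gives $\|\partial_t\psi\|_{L^q(S)}\le t^{-\kappa}k(t)$. Consequently
$$ \frac{e^{-\gamma t}}t\|\phi(t)\|_t=e^{-\gamma t}t^{\kappa-1}\|\psi(t)\|_{L^q(S)}\le\int_0^1r^{-\kappa}e^{-\gamma rt}k(rt)\,dr. $$
By Minkowski's inequality, the $L^p(\R_+)$ norm of the right-hand side is at most
$$ \|e^{-\gamma t}k\|_{L^p(\R_+)}\int_0^1r^{-\kappa-1/p}\,dr. $$
The integral is finite because $\frac2p+\frac1q<2$.
\end{proof}

\section{Proof of Theorem \ref{t.main}}

\emph{Existence and \eqref{est}.} By (F1), choose $w\in Y_0$ and an $S_0(N,\R)$-valued $\widetilde Q\in Y^1_0$ with $w(0)=u_0$, $\widetilde Q(0)=Q_0$ and norms $\lesssim\mathcal D$. The norms in $Y_\gamma$ and $Y^1_\gamma$ are no larger. By the compatibility conditions, Lemma \ref{l.comp} applies to $h-w$ and to $H-\partial_N\widetilde Q$.

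The field $v=w+(h-w)^\circ$ satisfies $v(0)=u_0$, and $v=h$ on $\R^N_0$; in particular $v_N=0$ there. Let $\widetilde u$ be the restriction of $\PP v^*$ to $\R^N_+$. It is divergence-free, $\widetilde u_N=0$ on $\R^N_0$ by parity, and $\|\widetilde u\|_{Y_\gamma}\lesssim\mathcal D$ by Lemma \ref{l.refl}. Since $u_0\in J_q$, (F3) gives $\widetilde u(0)=u_0$.

Therefore $(u-\widetilde u,\pp,Q-\widetilde Q)$ has to solve \eqref{sys} with zero initial data, with the boundary data
$$ v-\widetilde u\in\Yo_\gamma,\qquad(H-\partial_N\widetilde Q)^\circ\in\Yo_\gamma, $$
and with the right-hand sides
$$ f-(\partial_t-\Delta)\widetilde u-\beta\Div(\Delta-a)\widetilde Q\in X_\gamma,\qquad G-(\partial_t-\Delta+a)\widetilde Q+\beta D(\widetilde u)\in X^1_\gamma. $$
The last function is symmetric and traceless, $v-\widetilde u$ has zero normal trace, and all four norms are $\lesssim\mathcal D$. Proposition \ref{p.zero} gives the solution and \eqref{est}.

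\medskip
\emph{Estimate \eqref{est2}.} We have $Y_0\hookrightarrow H^{l/2}_p(\R_+;W^{2-l,q})$ for $l=0,1,2$. To see this, extend evenly in $t$ and by a Sobolev extension operator in $x$, and apply Theorem \ref{t.liz} to the symbols
$$ \frac{(1+\tau^2)^{l/4}\xi^\alpha}{1+i\tau+|\xi|^2},\qquad|\alpha|\le2-l. $$
By \eqref{young}, $\|e^{-\gamma t}\phi\|_{Y_0}\le2\|\phi\|_{Y_\gamma}+\gamma^{1-1/p}\|\phi(0)\|_{L^q}$. Taking $\phi=u$, $Q$ and $\nabla Q$, we deduce \eqref{est2} from \eqref{est}.

\medskip
\emph{Uniqueness.} Let $(u,\pp,Q)$ be a solution with zero data, and write $B=a-\Delta$. Fix $T>0$, a vector field $\varphi$ and an $S_0(N,\R)$-valued $\Psi$, both in $C_c^\infty((0,T)\times\R^N_+)$. We apply Proposition \ref{p.zero} with the exponents $p',q'$ and reverse time. This gives a solution on $(0,T)$ of
$$ -\partial_tv-\Delta v+\nabla\rho-\beta\Div BV=\varphi,\qquad-\partial_tV+BV-\beta D(v)=\Psi,\qquad\dv v=0, $$
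with $v=0$ and $\partial_NV=0$ on $\R^N_0$, and with $v(T)=0$, $V(T)=0$.

Let $\langle\cdot,\cdot\rangle$ denote the integral pairing over $(0,T)\times\R^N_+$. By (F3), $\langle u,\nabla\rho\rangle=\langle\nabla\pp,v\rangle=0$. The Neumann conditions, together with $Q(0)=V(T)=0$, give $\langle BQ,\partial_tV\rangle=-\langle\partial_tQ,BV\rangle$. Integrating by parts, we find
$$ \langle u,\varphi\rangle-\langle BQ,\Psi\rangle=\langle\partial_tu-\Delta u-\beta\Div BQ,v\rangle-\langle\partial_tQ+BQ-\beta D(u),BV\rangle=0. $$
Since $T$, $\varphi$ and $\Psi$ are arbitrary, $u=0$ and $BQ=0$. The second equation of \eqref{sys} gives $\partial_tQ=0$, hence $Q=0$, and the first gives $\nabla\pp=0$. \qed

\end{document}
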